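\documentclass[12pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\textup{E}}
\renewcommand{\P}{\textup{P}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\tiO}{\tilde{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Noisy Sorting at the Widest Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An unknown order on $n$ elements is observed through noise, and we wish to
compute a maximum likelihood order. Braverman and Mossel showed that, with high
probability, this can be done in polynomial time in two models. We give short,
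self-contained proofs for both.
\begin{itemize}
\item {\em Noisy orders.} Given $r$ samples from the Mallows model with
parameter $\be$, the running time is $n^{1+O(1/(\be r))}\log n$ for fixed $\be$
and $r$.
\item {\em Noisy comparisons.} Given one strongly $\ga$-biased signal for each
pair, their main theorem has running time $n^{\tiO(\ga^{-3})}$. Our proof gives
a deterministic algorithm with running time $n^{\tiO(\ga^{-2})}$, and
$n^{3+o(1)}$ for every fixed $\ga$.
\end{itemize}
We cut the true order in two at the place where an optimal order has the most
inversions across the cut. If there are $m$ of them, they form one of only
$2^{o(m)}$ possible sets. A single union bound then shows that $m=O(\log n)$.
\end{abstract}

\section{Introduction}

Suppose that we must rank $n$ players from the results of a round-robin
tournament, or $n$ proposals from the lists of a few referees. The data contain
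errors and cannot be collected again, so we ask for the ranking that explains
them best. Both versions of this problem are NP-hard in the worst
case~\cite{Alon06,BTT89}. Braverman and Mossel~\cite{BM08,BM09} proved that they
become tractable when the errors are random. This paper gives a simpler proof.

Throughout, $n\ge2$, $[k]=\{1,\dots,k\}$, and $\log$ is to base $2$. An {\em order}
$\si$ assigns to each element $x$ its position $\si(x)$. The true order $\pi$ is
fixed and unknown. In both models the data give {\em scores}
$q(a<b)=-q(b<a)$, and the maximum likelihood orders are the maximizers of
\[
s(\si)=\sum_{\si(a)<\si(b)}q(a<b).
\]
We call these orders {\em optimal}, and use the same word for orders of a subset
of the elements. An ordered pair $(a,b)$ is {\em correct} if $\pi(a)<\pi(b)$. For a
set $F$ of ordered pairs we write $q(F)=\sum_{(a,b)\in F}q(a<b)$. Arithmetic on
scores has unit cost.

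\subsection{Aggregating rankings: the Mallows model}

Let $d_K(\si,\tau)$ count the pairs on which $\si$ and $\tau$ disagree. In the
Mallows model~\cite{Mal57} with parameter $\be>0$, we see independent orders
$\pi_1,\dots,\pi_r$, each equal to $\si$ with probability proportional to
$e^{-\be d_K(\si,\pi)}$. Maximizing the likelihood means minimizing
$\sum_l d_K(\si,\pi_l)$. This corresponds to the scores
\[
q(a<b)=\#\{l:\pi_l(a)<\pi_l(b)\}-\#\{l:\pi_l(a)>\pi_l(b)\}.
\]

\subsection{Aggregating noisy comparisons}

\subsubsection{The model}

In the {\em Noisy Signal Aggregation} problem of~\cite{BM09}, each pair $\{a,b\}$
emits one signal $z_{ab}$. The signals are independent, and $z_{ab}$ has a known
density $\cD_{a<b}$ or $\cD_{b<a}$, according to the true order of $a$ and $b$.
The scores are\footnote{Infinite scores almost surely agree with $\pi$. The
algorithm may replace $\pm\infty$ by $\pm(1+B)$, where $B$ is the sum of the
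absolute values of the finite scores. This changes neither the maximum
likelihood orders nor the sign of $q(F)$ for a set $F$ of correct pairs.}
\[
q(a<b)=\log\frac{\cD_{a<b}(z_{ab})}{\cD_{b<a}(z_{ab})}.
\]

\begin{definition}\label{def:biased}
The signal distributions are {\em strongly $\ga$-biased} if the following holds,
whichever order $\pi$ is the true one. Let $\ga^{-1}\log n<m\le n$, and let $F$
consist of $m$ different pairs, each given an orientation, at least two thirds
of them correct. Then $\P[q(F)>0]>1-2^{-\ga m}$.
\end{definition}

This is condition (a) of \cite[Definition~9]{BM09}. We do not need their
condition (b). Decreasing $\ga$ weakens the condition, so we take $0<\ga\le1$.
Our argument works with the following property of the scores.

\begin{definition}\label{def:reliable}
Random scores are {\em $\ga$-reliable} if $\P[q(F)\le0]\le2^{-\ga|F|}$ for every
set $F$ of more than $\ga^{-1}\log n$ correct pairs.
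\end{definition}

Reliability does not involve incorrect pairs or independence, but it has no
upper limit on $|F|$. The argument in \cite[Lemma~22]{BM09} also uses sets of
more than $n$ pairs. Lemma~\ref{lem:cap} shows that removing the limit costs
only a factor of $4$ in $\ga$.

\subsubsection{Related work}

The closest work is~\cite{BM09}, which extends~\cite{BM08}. In the simplest
model each comparison is right with probability $1/2+\la$. For this model
Rubinstein and Vardi~\cite{RV17} obtained polynomial time down to
$\la=\Omega((\log\log n/\log n)^{1/6})$; we follow the account of their result
in~\cite{KSY24}. The algorithms of~\cite{KPSW11,GLLP25} are faster. They require
$\la$ to exceed an absolute constant, and they return an order close to $\pi$
rather than an optimal one. Fotakis, Kalavasis and Stavropoulos~\cite{FKS21}
extended the Mallows analysis of~\cite{BM09} to incomplete rankings.

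Dynamic programming over the prefixes of an order goes back to Bellman and to
Held and Karp~\cite{Bel62,HK62}. Restricting it to a small family of prefixes is
the basis of the subexponential algorithms for tournaments
in~\cite{Fei09,KS10,FP13}. In particular, Fomin and Pilipczuk~\cite{FP13} use the
fact that a tournament has only subexponentially many cuts with few backward
arcs. Their parameter counts backward arcs of the observed tournament, and would
be of order $n^2$ here. Ours counts inversions relative to the hidden order.

\subsection{Main results}

\subsubsection{Noisy orders}

\begin{theorem}\label{thm:mallows}
Let $\al,\be>0$. Given $r$ Mallows samples, a deterministic algorithm finds an
optimal order with probability at least $1-n^{-\al}$, in time
\[
O\left((r+\log n)\cdot n^{1+O\left(\frac{\al+1}{\be r}\right)}\cdot
2^{O(1/\be^2)}\right).
\]
\end{theorem}

This recovers \cite[Theorem~7]{BM09}. We make explicit the cost of reading the
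$r$ samples, and the constant that is added to $\al$ in the proof there.

\subsubsection{Noisy comparisons}

The main theorem of~\cite{BM09} (Theorem~10, restated as Theorem~30) is the first
assertion below, with a randomized algorithm and with $\ga^{-3}$ in place of
$\ga^{-2}$. The notation $\tiO$ hides factors polylogarithmic in $\al+2$ and $2/\ga$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\al>0$ and $0<\ga\le1$. On strongly $\ga$-biased signals, a deterministic
algorithm finds an optimal order with probability at least $1-n^{-\al}$, in time
$n^{\tiO((\al+1)\ga^{-2})}$. For fixed $\al$ and $\ga$ its running time is
$n^{3+o(1)}$.
\end{theorem}

We deduce it from the following statement, in which $C$ is an absolute constant
and
\begin{equation}\label{eq:K}
K=\left\lceil 2(\al+4)\ga^{-1}\log n+C\ga^{-4}\log^4(2/\ga)\right\rceil.
\end{equation}

\begin{theorem}\label{thm:reliable}
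Let the scores be $\ga$-reliable, where $0<\ga\le 1$. With probability at least
$1-n^{-\al}$, every optimal order $\si$ satisfies $\max_x|\si(x)-\pi(x)|\le K$, and
a deterministic algorithm finds an optimal order in time
$n^3\,2^{O(\sqrt K\log K)}$.
\end{theorem}

Suppose that comparisons are independent, are scored $\pm1$, and are each right
with probability at least $1/2+\la$. By Hoeffding's inequality the scores are
$2\la^2$-reliable. Substituting $\ga=2\la^2$ in \eqref{eq:K} gives the following
corollary, which implies \cite[Theorem~8]{BM09}.

\begin{corollary}
For such comparisons and fixed $\al$, an optimal order can be found with
probability at least $1-n^{-\al}$, in time $n^{3+o(1)}$ if $\la$ is fixed, and in
polynomial time if $\la\ge(\log\log n)^{3/4}/(\log n)^{1/4}$.
\end{corollary}

Braverman and Mossel also prove an $O(n)$ bound on the total dislocation, and
give a variant of their algorithm that makes $O(n\log n)$ queries. Our proofs do
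not need these two results, and we do not reprove them.

\subsection{Techniques}

We keep the plan of~\cite{BM09}: show that optimal orders are near the true one,
then insert the elements one at a time and re-sort by dynamic programming. For
the first step, that paper bounds the total dislocation in every window, shows
that one long jump forces many others, and combines the two by a Vitali covering
argument. For the second, it locates each new element by a statistical test.

We replace the first step by one union bound, in the style of Peierls' contour
argument. Cut the true order in two, and let $F$ be the set of pairs across the
cut that an optimal order inverts. Optimality forces $q(F)\le0$. For a fixed $F$
of size $m$ this has probability at most $2^{-\ga m}$. At an arbitrary cut there
are too many candidates for $F$, since one element may jump over any $m$ others.
But at the cut where $|F|$ is {\em largest}, every prefix of the order is within
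$\sqrt m$ exchanges of a true prefix. This leaves $2^{O(m^{3/4}\log m)}$ candidates
(Lemma~\ref{lem:count}).

The same fact about prefixes keeps the dynamic program small. The statistical
test is not needed, because we can afford to try every insertion position.

Two more ingredients come from the Mallows analysis in~\cite{BM09}: the
rearrangement in Claim~\ref{cl:uncross}, used in their Lemma~21, and sorting by
average position. We also use several classical devices, all proved where they
appear: the Mann--Whitney rank-sum identity, the factorization of the Mallows
measure at a cut, Euler's product for partitions, Dirichlet's hyperbola
splitting, and Le Cam's comparison of testing error with Hellinger affinity.
Section~\ref{sec:mallows} is not needed for the main theorem.

\subsection{Distances between rankings}

Let $P_p(\si)=\{x:\si(x)\le p\}$ be the prefix of $\si$ of length $p$. For an
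integer $d\ge1$ and a real $t\ge0$, two orders $\si,\tau$ of the same set are
{\em $(d,t)$-close} if
\[
|\si(x)-\tau(x)|\le d\quad\text{for all }x,\qquad
|P_p(\si)\setminus P_p(\tau)|\le t\quad\text{for all }p.
\]
Both conditions are symmetric and obey the triangle inequality. When they hold,
$P_p(\si)$ arises from $P_p(\tau)$ by exchanging at most $t$ elements at
$\tau$-positions in $(p-d,p]$ for equally many at $\tau$-positions in $(p,p+d]$.
Let $\cS_p(\tau,d,t)$ be the family of all sets that arise in this way. Then
\begin{equation}\label{eq:N}
|\cS_p(\tau,d,t)|\le N(d,t):=\min\{(d+1)^{2t},\,4^d\}.
\end{equation}

When we analyze the orders of a set, we name its elements $1,2,\dots$ by their
true ranks within that set. The algorithms do not use these names. The inversions
of $\si$ across the cut $k$, and the {\em width} of $\si$, are
\[
F_k(\si)=\{(i,j):\ i\le k<j,\ \si(j)<\si(i)\},\qquad w(\si)=\max_k|F_k(\si)|.
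\]

\begin{claim}\label{cl:uncross}
If $\si$ is optimal, then $q(F_k(\si))\le0$ for every $k$.
\end{claim}

\begin{proof}
Move the elements of $[k]$ ahead of all the others, keeping the order within
each of the two groups. This reverses exactly the pairs in $F_k(\si)$, so it adds
$2q(F_k(\si))$ to the score.
\end{proof}

\begin{claim}\label{cl:close}
For every $\si$ and $i$,
\begin{equation}\label{eq:diff}
\si(i)-i=|F_i(\si)|-|F_{i-1}(\si)|.
\end{equation}
If $w(\si)\le m$ for an integer $m\ge1$, then $\si$ is $(m,\sqrt m)$-close to the
true order.
\end{claim}

\begin{proof}
The sum $\sum_{i\le k}(\si(i)-1)$ counts the pairs $(i,j)$ with $i\le k$ and
$\si(j)<\si(i)$. Of these, $\binom k2=\sum_{i\le k}(i-1)$ have $j\le k$. Hence
$|F_k(\si)|=\sum_{i\le k}(\si(i)-i)$. This gives \eqref{eq:diff}, and so
$|\si(i)-i|\le w(\si)$. The sets $[p]\setminus P_p(\si)$ and
$P_p(\si)\setminus[p]$ have the same size $t$, and their product lies in
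$F_p(\si)$. Thus $t^2\le w(\si)$.
\end{proof}

\section{Re-sorting a nearly optimal list}\label{sec:dp}

The following is a version of \cite[Lemma~16]{BM09} with the extra parameter $t$.

\begin{lemma}\label{lem:dp}
Given $d$, $t$ and an order $\tau$ of at most $n$ elements, one can find in time
$O(nd^2N(d,t))$ an order $\si^*$, together with $s(\si^*)-s(\tau)$, such that
$s(\si^*)\ge s(\si)$ for every $\si$ that is $(d,t)$-close to $\tau$. Only the scores
of pairs at most $2d$ apart in $\tau$ are read.
\end{lemma}

\begin{proof}
Form a layered graph whose $p$-th layer is $\cS_p(\tau,d,t)$. Whenever $S$ and
$S\cup\{x\}$ lie in consecutive layers, join them by an arc of weight
\[
2\sum_{y\in S:\ \tau(y)>\tau(x)}q(y<x).
\]
A path from the empty set to the full set lists the prefixes of an order $\si$.
Each pair on which $\si$ and $\tau$ disagree is counted once along the path, so
the path has weight $s(\si)-s(\tau)$. Every order that is $(d,t)$-close to $\tau$
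gives such a path. We compute a heaviest path, one layer at a time.

A set in layer $p$ is stored as $2d$ bits. For an arc into layer $p$, the element
$x$ and all the elements $y$ in the sum have $\tau$-positions in $[p-d,p+d]$. So
each vertex has $O(d)$ outgoing arcs, each handled in time $O(d)$. Now
apply \eqref{eq:N}.
\end{proof}

\section{Aggregation of noisy orders}\label{sec:mallows}

Let $f(k)=\frac1r\sum_{l=1}^r|F_k(\pi_l)|$, and put
\[
L=\frac8{\be^2}+\frac{2(\al+1)\ln n}{\be r}.
\]

\begin{lemma}\label{lem:mallows}
With probability at least $1-n^{-\al}$, we have $f(k)\le L$ for all $k$.
\end{lemma}

\begin{proof}
An order is specified by an order of $[k]$, an order of the other elements, and a
pattern for interleaving the two. Its inversions split accordingly into three
groups, and the size $|F_k|$ of the third depends only on the pattern. In a Mallows
sample each pattern therefore has probability proportional to $e^{-\be|F_k|}$. The
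normalizing sum is at least $1$, since one pattern has $|F_k|=0$.

A pattern is determined by listing, for each element of $[k]$ from left to right,
how many elements outside $[k]$ precede it. This list is a partition of the integer
$|F_k|$. Summing over all partitions,
\[
\E\,e^{\be|F_k(\pi_l)|/2}\le\prod_{j\ge1}\frac1{1-e^{-\be j/2}}
=\exp\sum_{h\ge1}\frac1{h(e^{\be h/2}-1)}
\le\exp\sum_{h\ge1}\frac2{\be h^2}\le e^{4/\be}.
\]
By independence and Markov's inequality,
$\P[f(k)>L]\le e^{4r/\be-\be rL/2}=n^{-\al-1}$. Take a union bound over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mallows}]
Assume that $f(k)\le L$ for all $k$. Let $\si$ be optimal and let $F=F_k(\si)$. By
Claim~\ref{cl:uncross},
\[
0\ge q(F)=r|F|-2\sum_l|F\cap F_k(\pi_l)|\ge r|F|-2rL.
\]
So $w(\si)\le2L$, and \eqref{eq:diff} gives $|\si(i)-i|\le2L$ for all $i$.

The algorithm sorts the elements by their average position in the samples,
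obtaining an order $\tau$. By \eqref{eq:diff}, the average position of $i$ is
$i+f(i)-f(i-1)$, which is within $L$ of $i$. Hence $\tau$ inverts no pair whose true
ranks differ by more than $2L$, and $|\tau(i)-i|\le2L$ for all $i$. It follows that
$\si$ and $\tau$ are $(d,d)$-close for $d=\lceil4L\rceil$, and Lemma~\ref{lem:dp}
returns an optimal order. Computing $\tau$ and the required scores takes time
$O(n\log n+rnd)$, and the dynamic program takes time $O(nd^24^d)$. The stated bound
follows from the value of $L$.
\end{proof}

\section{Aggregation of noisy comparisons}

\subsection{The width of an optimal order}

\subsubsection{Counting the inversion sets}

\begin{lemma}\label{lem:count}
Fix $k$ and an integer $m\ge1$. As $\si$ ranges over the orders of width at most $m$,
the set $F_k(\si)$ takes at most $(2m)^{8m^{3/4}}$ values.
\end{lemma}

\begin{proof}
Write $F=F_k(\si)$. Let $x_1,x_2,\dots$ be the elements of $[k]$ from last to first
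in $\si$, and let $y_1,y_2,\dots$ be the other elements from first to last. If
$(x_a,y_b)\in F$, then $(x_{a'},y_{b'})\in F$ for all $a'\le a$ and $b'\le b$. So
$ab\le m$, and therefore
\begin{equation}\label{eq:hyperbola}
a\le m^{1/4},\qquad\text{or}\qquad b\le m^{1/4},\qquad\text{or}\qquad
a,b\le m^{3/4}.
\end{equation}
We record the following data, leaving a blank for any element that does not
exist or occurs in no pair of $F$:
\begin{enumerate}
\item the name and position of $x_a$ and of $y_a$, for each $a\le m^{3/4}$;
\item the prefixes of $\si$ that end at $x_a$ and at $y_a$, for each $a\le m^{1/4}$.
\end{enumerate}
The record determines $F$. Indeed, the prefix ending at an element tells us all
the pairs of $F$ that contain it. This covers the first two cases
of \eqref{eq:hyperbola}. In the third case we compare the recorded positions.

It remains to count records. By Claim~\ref{cl:close}, each $(i,j)\in F$ satisfies
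\[
k+1-m\ \le\ j-m\ \le\ \si(j)\ <\ \si(i)\ \le\ i+m\ \le\ k+m.
\]
So $i$ and $j$ each have at most $2m-1$ possible names and $2m$ possible positions.
Including the blank, each of the at most $2m^{3/4}$ entries of the first kind has at
most $(2m)^2$ values. These entries fix the lengths of the at most $2m^{1/4}$
prefixes. By Claim~\ref{cl:close} and \eqref{eq:N}, a prefix of given length has at
most $(m+1)^{2\sqrt m}\le(2m)^{2\sqrt m}$ values. The number of records is thus at
most $(2m)^{4m^{3/4}}\cdot(2m)^{4m^{3/4}}$.
\end{proof}

\subsubsection{The union bound}

We choose the constant $C$ in \eqref{eq:K} so that
\begin{equation}\label{eq:C}
8m^{3/4}\log(2m)\le\ga m/2\qquad\text{whenever}\qquad m\ge C\ga^{-4}\log^4(2/\ga).
\end{equation}
For example, $C=2^{40}$ works. We have not tried to optimize constants.

\begin{lemma}\label{lem:width}
Let the scores be $\ga$-reliable, and let $V$ be a fixed set of elements. With
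probability at least $1-n^{-\al-1}$, every optimal order of $V$ has width at most $K$.
\end{lemma}

\begin{proof}
Suppose that an optimal order $\si$ of $V$ has width $m>K$. Choose $k$ with
$|F_k(\si)|=m$. Then $F_k(\si)$ is a set of $m>\ga^{-1}\log n$ correct pairs, and
$q(F_k(\si))\le0$ by Claim~\ref{cl:uncross}. By Lemma~\ref{lem:count}, it belongs to a
list of at most $(2m)^{8m^{3/4}}$ sets that depends on $V$, $k$ and $m$, but not on the
scores. By reliability, \eqref{eq:C} and \eqref{eq:K}, the probability of this event
is at most
\[
\sum_{k=1}^n\ \sum_{K<m\le n^2}(2m)^{8m^{3/4}}\,2^{-\ga m}
\le n^3\,2^{-\ga K/2}\le n^{-\al-1}.\qedhere
\]
\end{proof}

\subsection{The algorithm}

List the elements as $v_1,\dots,v_n$ in any way that does not depend on the scores,
and let $V_j=\{v_1,\dots,v_j\}$. Start with the unique order $\si_1$ of $V_1$. For
$j=2,\dots,n$, do the following.
\begin{quote}
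Insert $v_j$ into $\si_{j-1}$ at each of the $j$ possible positions. Apply
Lemma~\ref{lem:dp} to each resulting order, with $d=2K+1$ and $t=2\sqrt K$. Let
$\si_j$ be the output with the highest score.
\end{quote}
Return $\si_n$.

\begin{proof}[Proof of Theorem~\ref{thm:reliable}]
By Lemma~\ref{lem:width}, with probability at least $1-n^{-\al}$ every optimal order
of every $V_j$ has width at most $K$. Assume this event. By Claim~\ref{cl:close},
each of these orders is $(K,\sqrt K)$-close to the true order of its set. The case
$j=n$ gives the bound on $|\si(x)-\pi(x)|$.

We show by induction that $\si_j$ is optimal for $V_j$. Let $h$ be the true rank of
$v_j$ in $V_j$. One of the orders that the algorithm tries is the order $\tau$
obtained by inserting $v_j$ into $\si_{j-1}$ at position $h$. The same insertion turns
the true order of $V_{j-1}$ into that of $V_j$. Inserting an element at the same
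position in two orders changes each difference of positions by at most $1$, and
creates no new set differences between prefixes of equal length. Since $\si_{j-1}$ is
optimal, $\tau$ is therefore $(K+1,\sqrt K)$-close to the true order of $V_j$. By the
triangle inequality, $\tau$ is $(2K+1,2\sqrt K)$-close to every optimal order of $V_j$.
So Lemma~\ref{lem:dp}, applied to $\tau$, returns an optimal order, and $\si_j$ is
optimal.

There are at most $n^2$ calls to Lemma~\ref{lem:dp}, each taking time
$n\,2^{O(\sqrt K\log K)}$ by \eqref{eq:N}. The score of each output follows from
$s(\si_{j-1})$, the $j-1$ scores involving $v_j$, and the difference returned by the
lemma. This gives the stated running time.
\end{proof}

\subsection{Strongly biased signals}

It remains to remove the upper limit $m\le n$ in Definition~\ref{def:biased}.

\begin{lemma}\label{lem:cap}
If $n>4\ga^{-1}\log n$, then strongly $\ga$-biased signals have $(\ga/4)$-reliable
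scores.
\end{lemma}

\begin{proof}
Let $F$ be a set of more than $4\ga^{-1}\log n$ correct pairs. If $|F|\le n$, then
Definition~\ref{def:biased} gives the required bound, so let $|F|>n$. For
$G\subseteq F$, let $\mu_G$ and $\nu_G$ be the joint densities of the signals on $G$
under $\pi$ and under the reverse of $\pi$. Then $q(G)=\log(\mu_G/\nu_G)$. Put
$\rho(G)=\int\sqrt{\mu_G\nu_G}$. By independence, $\rho(G)=\prod_{e\in G}\rho(\{e\})$.

Let $G$ consist of the $n$ pairs $e\in F$ with the largest $\rho(\{e\})$. Splitting the
integral and applying Cauchy--Schwarz to each part gives
\[
\rho(G)\le\Big(\int_{\mu_G\le\nu_G}\mu_G\Big)^{1/2}
+\Big(\int_{\mu_G>\nu_G}\nu_G\Big)^{1/2}
\le2\cdot2^{-\ga n/2}\le2^{-\ga n/4}.
\]
The middle step is Definition~\ref{def:biased}, applied once to $\pi$ and $G$ and once
to their reverses. The last step uses $\ga n\ge4$. By the choice of $G$,
\[
\P[q(F)\le0]=\int_{\mu_F\le\nu_F}\mu_F\le\rho(F)\le\rho(G)^{|F|/n}
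\le2^{-\ga|F|/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\le4\ga^{-1}\log n$, apply Lemma~\ref{lem:dp} to any order with $d=t=n$. This
finds an optimal order in time $O(n^34^n)=n^{O(1/\ga)}$.

Otherwise, by Lemma~\ref{lem:cap}, we may apply Theorem~\ref{thm:reliable} with
$\ga/4$ in place of $\ga$. Then $K\le K_1\log n$ for some
$K_1=\tiO((\al+1)\ga^{-4})$ that does not depend on $n$. Hence
\[
\sqrt K\log K=O\big(\sqrt{K_1}\,\log K_1\cdot\sqrt{\log n}\,(1+\log\log n)\big).
\]
This is $\tiO((\al+1)\ga^{-2})\cdot\log n$ for all $n\ge2$, and it is $o(\log n)$ when
$\al$ and $\ga$ are fixed. Both bounds on the running time follow.
\end{proof}

\begin{thebibliography}{KPSW11}

\bibitem[Alo06]{Alon06}
N.~Alon.
\newblock Ranking tournaments.
\newblock {\em SIAM J. Discrete Math.}, 20(1):137--142, 2006.

\bibitem[Bel62]{Bel62}
R.~Bellman.
\newblock Dynamic programming treatment of the travelling salesman problem.
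\newblock {\em J. ACM}, 9(1):61--63, 1962.

\bibitem[BM08]{BM08}
M.~Braverman and E.~Mossel.
\newblock Noisy sorting without resampling.
\newblock In {\em Proceedings of the 19th SODA}, 2008. arXiv:0707.1051.

\bibitem[BM09]{BM09}
M.~Braverman and E.~Mossel.
\newblock Sorting from noisy information.
\newblock arXiv:0910.1191, 2009.

\bibitem[BTT89]{BTT89}
J.~Bartholdi, III, C.~A. Tovey, and M.~A. Trick.
\newblock Voting schemes for which it can be difficult to tell who won the election.
\newblock {\em Soc. Choice Welf.}, 6(2):157--165, 1989.

\bibitem[Fei09]{Fei09}
U.~Feige.
\newblock Faster FAST (feedback arc set in tournaments).
\newblock arXiv:0911.5094, 2009.

\bibitem[FKS21]{FKS21}
D.~Fotakis, A.~Kalavasis, and K.~Stavropoulos.
\newblock Aggregating incomplete and noisy rankings.
\newblock In {\em Proceedings of the 24th AISTATS}, 2021. arXiv:2011.00810.

\bibitem[FP13]{FP13}
F.~V. Fomin and M.~Pilipczuk.
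\newblock Subexponential parameterized algorithm for computing the cutwidth of a
semi-complete digraph.
\newblock arXiv:1301.7314, 2013.

\bibitem[GLLP25]{GLLP25}
B.~Geissmann, S.~Leucci, C.-H. Liu, and P.~Penna.
\newblock An optimal sorting algorithm for persistent random comparison faults.
\newblock arXiv:2508.19785, 2025.

\bibitem[HK62]{HK62}
M.~Held and R.~M. Karp.
\newblock A dynamic programming approach to sequencing problems.
\newblock {\em J. SIAM}, 10(1):196--210, 1962.

\bibitem[KPSW11]{KPSW11}
R.~Klein, R.~Penninger, C.~Sohler, and D.~P. Woodruff.
\newblock Tolerant algorithms.
\newblock In {\em Proceedings of the 19th ESA}, 2011.

\bibitem[KS10]{KS10}
M.~Karpinski and W.~Schudy.
\newblock Faster algorithms for feedback arc set tournament, Kemeny rank
aggregation and betweenness tournament.
\newblock arXiv:1006.4396, 2010.

\bibitem[KSY24]{KSY24}
D.~Kunisky, D.~A. Spielman, and X.~Yu.
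\newblock Inference of rankings planted in random tournaments.
\newblock arXiv:2407.16597, 2024.

\bibitem[Mal57]{Mal57}
C.~L. Mallows.
\newblock Non-null ranking models.
\newblock {\em Biometrika}, 44:114--130, 1957.

\bibitem[RV17]{RV17}
A.~Rubinstein and S.~Vardi.
\newblock Sorting from noisier samples.
\newblock In {\em Proceedings of the 28th SODA}, 2017.

\end{thebibliography}

\end{document}
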